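\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\MI}{\mathbf{I}}
\newcommand{\KL}{\mathbf{D}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}

\begin{document}

\title[Sanders' bound in Rado's theorem]{A short proof of Sanders' bound in Rado's single equation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sanders' theorem that, for non-zero integers $a$ and $b$, a monochromatic solution to $ax-ay=bz$ appears in every $r$-colouring of the first $\exp(O_{a,b}(r^2\log^{O(1)}2r))$ natural numbers.
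\end{abstract}

\maketitle

\section{Introduction}

By an $r$-colouring of $[N]:=\{1,\dots,N\}$ we mean a family of $r$ sets, the colour classes, whose union is $[N]$. Given $a\in\Z^d$, let $\mathfrak{R}_a(r)$ be the least $N$ for which every $r$-colouring of $[N]$ has a class containing a solution to $a_1x_1+\dots+a_dx_d=0$. When such an $N$ exists for every $r$, the vector $a$ is called partition regular. Rado \cite[Satz IV]{Rad33} showed that a non-zero $a$ is partition regular exactly when
\begin{equation}\label{eqn.rado}
\sum_{i\in I}a_i=0\text{ for some }I\subset[d]\text{ containing an index }j\text{ with }a_j\neq0.
\end{equation}

Schur \cite{Sch16} proved that $\mathfrak{R}_{(1,1,-1)}(r)\leq\exp(O(r\log 2r))$, and bounds of this shape are now known for various special equations \cite{Kos25,MMPZ26,HLPP26}. Unless the coefficients sum to $0$, the growth is at least exponential \cite[Theorem 5]{FK06}. For general partition regular $a$, Cwalina and Schoen \cite[Theorem 1.5]{CS17} obtained $\mathfrak{R}_a(r)\leq\exp(r^{4+o(1)})$, and Sanders \cite[Theorem 1.1]{San26} improved this to $\exp(O_a(r^2\log^{O(1)}2r))$. Our aim is a simpler proof of Sanders' result, which we obtain in the following form.

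\begin{theorem}\label{thm.main}
For every partition regular $a\in\Z^d$ and every $r\in\N$,
\[
\mathfrak{R}_a(r)\leq\exp(O_a(r^2\log^92r)).
\]
\end{theorem}

In \S\ref{sec.toy} we introduce the quantity that drives the argument and explain it in a toy setting. The proof is in \S\ref{sec.proof}, and it calls on four short lemmas, which are proved in the appendices. Beyond the necessity of (\ref{eqn.rado}), we quote only textbook facts: Bertrand's postulate, Parseval's identity, the basic properties of entropy and Pinsker's inequality.

\subsection{What is simpler?}
The strategy is that of \cite{San26}. It runs the colour-by-colour iteration of Chapman and Prendiville \cite{CP20} with the increment of Kelley and Meka \cite{KM23}, which Bloom and Sisask \cite{BS23} adapted to Bohr sets. Most of the work in \cite{San26} goes into localising the ingredients of that increment, and its iteration lemma involves six sets tied together by seven approximate invariance conditions. We use ingredients that need no localising, and our iteration lemma starts from one regular Bohr set. There are three changes.
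\begin{enumerate}
\item Density is replaced by an inner product. Spectral positivity then becomes one application of Cauchy--Schwarz to a reflection. It merges with sifting into a statement about unit vectors, with no group and no error terms (Lemma \ref{lem.sift}).
\item The Croot--Sisask lemma \cite{CS10}, and with it the Marcinkiewicz--Zygmund inequality, is replaced by a pigeonhole argument for entropy (Lemma \ref{lem.pin}). The conclusion is in total variation, so it can be iterated without keeping track of $L_p$-norms or supports.
\item Chang's theorem \cite{Cha02} is proved for an arbitrary random variable from one Riesz product, without Rudin's inequality or duality (Lemma \ref{lem.chang}).
\end{enumerate}
Sanders passes through a lower bound on the number of solutions \cite[Theorem 3.1]{San26}. We do not need that intermediate statement and do not reprove it.

Each of these tools has precedents. Positivity and sifting are from \cite{KM23}, and were freed from the group by Kelley, Lovett and Meka \cite{KLM24}; the reflection is a form of the Hardy--Littlewood majorant inequality for even exponents. The entropy pigeonhole is the pinning lemma of Montanari \cite{Mon08} and of Raghavendra and Tan \cite{RT12}. The random almost-period it produces is a local form of one studied by Fei \cite{Fei26}, who analyses it by moment inequalities. Entropy proofs of Chang's theorem are due to Impagliazzo, Moore and Russell \cite{IMR14} and Lee \cite{Lee17}, and adding up many almost-periods before applying that theorem is an idea from \cite{San12}. For other recent work in this area see \cite{HKL26,PRS26}. We claim no priority for the individual lemmas, only for the way they are fitted together.

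\section{The toy problem}\label{sec.toy}

Let $G$ be a finite Abelian group. Give $\R^G$ the inner product $\langle u,v\rangle:=\sum_tu(t)v(t)$, and write $u_x(t):=u(t-x)$. For non-empty $A,B\subset G$ define
\begin{equation}\label{eqn.S}
S(A,B):=\max_{u,v}\ \min_{x\in B}\ \langle u_x,v\rangle,
\end{equation}
where $u$ and $v$ range over unit vectors with $u$ non-negative and supported on $A$. Plainly
\begin{equation}\label{eqn.mon}
S(A,B)\leq S(A,B^*)\leq1\text{ whenever }\emptyset\neq B^*\subset B.
\end{equation}

The rest of this section is motivation and is not used later. If $V$ is a subspace of $G=\F_q^n$, then $S(A,V)^2$ is the largest density of $A$ on a coset of $V$. Suppose that $G\setminus\{0\}$ is $r$-coloured with no monochromatic solution to $x-y=cz$, where $c\in\F_q^*$. If $V\neq\{0\}$, some class $A$ has density $\Omega(1/r)$ in $V$. Thus $S(A,V)$ is not small, and yet $A-A$ misses $c\cdot A$, which also has density $\Omega(1/r)$ in $V$. The method of Kelley and Meka turns this into a subspace of $V$, of codimension $\log^{O(1)}2r$, on which $S(A,\cdot)$ is larger by a constant factor. By (\ref{eqn.mon}) this can happen only $O(\log2r)$ times for each class, so $n=O(r\log^{O(1)}2r)$. This is the argument of \cite[\S2]{San26}.

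In the integers, subspaces give way to Bohr sets. Density is then no longer monotone, but $S$ still is; it is an $\ell_2$ variant of the hereditary density used for this purpose in \cite{San26}. Every step also narrows the Bohr set, and this accounts for the second factor of $r$.

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

As in \cite{San26}, everything reduces to three variables.

\begin{theorem}\label{thm.three}
Suppose that $a,b,r,N\in\N$ and that $[N]$ has an $r$-colouring in which no class contains $x,y,z$ with $ax-ay=bz$. Then, with $h:=\max\{a,b\}$,
\[
\log N=O(r^2(\log2r)^8\log2rh).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.main} assuming Theorem \ref{thm.three}]
If $\sum_ia_i=0$ then $\mathfrak{R}_a(r)=1$. Otherwise take $I$ and $j$ from (\ref{eqn.rado}), so that $b:=-\sum_{i\notin I}a_i$ is non-zero. Once $\log N$ exceeds a suitable $O_a(r^2\log^92r)$, Theorem \ref{thm.three} gives $x,y,z$ in one class with $|a_j|(x-y)=|b|z$. Swapping $x$ and $y$ if necessary, we have $a_j(x-y)=bz$. Put $x_j:=x$, put $x_i:=y$ for $i\in I\setminus\{j\}$, and put $x_i:=z$ for $i\notin I$. Then $\sum_ia_ix_i=a_jx-a_jy-bz=0$.
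\end{proof}

\subsection{Notation}
From now on $p$ is an odd prime and $G:=\Z/p\Z$. For a character $\gamma$ of $G$ we put $\wh u(\gamma):=\sum_tu(t)\overline{\gamma(t)}$. Logarithms are natural, and $\E_{x\in C}$ is the uniform average over $C$.

Random variables take finitely many values, and $X'$ denotes an independent copy of $X$. We write $\Ent$, $\MI$ and $\KL$ for entropy, mutual information and relative entropy. The total variation distance $\TV$ between two laws is the largest difference between the probabilities they give to an event. Pinsker's inequality states that $\TV(\nu,\mu)\leq\sqrt{\KL(\nu\|\mu)/2}$.

A set of characters $\Gamma$ and a number $\rho>0$ determine the Bohr set
\[
B=B(\Gamma,\rho):=\{x\in G:|1-\gamma(x)|\leq\rho\text{ for all }\gamma\in\Gamma\},
\]
of rank $|\Gamma|$ and width $\rho$. We write $B_\tau:=B(\Gamma,\tau\rho)$, so that $B_\tau\pm B_{\tau'}\subset B_{\tau+\tau'}$. Put
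\[
J:=\lceil17\log p\rceil\quad\text{and}\quad\kappa:=2^{1/J}-1,
\]
so that $\kappa\leq\frac12$ and $\kappa=\Omega(1/\log p)$. We call $B$ \emph{regular} if $|B_{1+\kappa}|\leq\frac{17}{16}|B|$. For $c\in G\setminus\{0\}$, the set $c\cdot B:=\{cx:x\in B\}$ is the Bohr set with characters $x\mapsto\gamma(c^{-1}x)$. It has the same rank and width as $B$, and is regular if $B$ is.

Density on a regular Bohr set $C$ gives a lower bound for $S$. For $\delta>0$,
\begin{equation}\label{eqn.start}
|A\cap(t+C)|\geq\delta|C|\quad\text{implies}\quad S(A,C_\kappa)\geq\sqrt{\delta/2}.
\end{equation}
Indeed, let $u$ and $v$ be the normalised indicators of $A\cap(t+C)$ and $t+C_{1+\kappa}$. For $x\in C_\kappa$ the support of $u_x$ lies in that of $v$, so $\langle u_x,v\rangle^2=|A\cap(t+C)|/|C_{1+\kappa}|\geq\delta/2$.

\subsection{The iteration lemma}
The next lemma plays the part of the Kelley--Meka step in \S\ref{sec.toy}.

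\begin{lemma}[Iteration lemma]\label{lem.it}
For each $\delta\in(0,\frac14]$ there is a natural number $m=O(\log^6\delta^{-1})$ with the following property. Suppose that $C=B(\Gamma,\rho)$ is regular, that $\rho\leq1$, that $S(A,C)\geq\delta$, and that $x-y\notin A-A$ for at least $\delta|C|^2$ pairs $(x,y)\in C^2$. Then there is a Bohr set $C^*\subset C$, of rank at most $|\Gamma|+m$ and width between $\kappa^2\rho/2m$ and $\rho$, such that
\[
S(A,C^*)\geq1.1\,S(A,C).
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the least even natural number with $0.9^\ell\leq\delta^2/100$, and put
\[
L:=\log(4\delta^{-2\ell-1}),\qquad K:=\lceil1250\,\ell^2L\rceil,\qquad m:=\lceil8KL\rceil+6.
\]
Then $\ell=O(\log\delta^{-1})$ and $m=O(\log^6\delta^{-1})$. Let $u$ and $v$ attain $s:=S(A,C)$ in (\ref{eqn.S}), and put $f(x):=\langle u_x,u\rangle$. This function is non-negative, vanishes outside $A-A$, and satisfies $f(x-y)=\langle u_x,u_y\rangle$. By Parseval's identity,
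\[
f=\sum_\gamma\sigma(\gamma)\gamma,\quad\text{where }\sigma(\gamma):=|\wh u(\gamma)|^2/p\text{ is a probability measure on }\wh G.
\]
We shall find a set of characters that has large $\sigma$-measure and is almost trivial on a Bohr set.

\emph{Sifting.} Lemma \ref{lem.sift} gives a $C$-valued random variable $X$ with
\begin{equation}\label{eqn.X}
\Ent(X)\geq\log(\delta s^{2\ell}|C|/2)\quad\text{and}\quad\P(f(X-X')\geq1.8s^2)\geq0.98.
\end{equation}

\emph{Almost periodicity.} By Lemma \ref{lem.bohr} there is a regular $F:=C_\tau$ with $\tau\in[\kappa/2m,\kappa/m]$. Let $W$ be a sum of $m$ independent uniform elements of $F$, independent of $X$. Then $X+W$ takes values in $C_{1+\kappa}$, so $\Ent(X+W)\leq\log2|C|$. Since $s\geq\delta$, it follows that $\Ent(X+W)-\Ent(X)\leq L$. Lemma \ref{lem.pin} now supplies $Y$ and $T$ with $\MI(W;Y)\leq KL$,
\[
\E\gamma(T)=\phi(\gamma):=\E\big|\E(\gamma(W)\mid Y)\big|^2\in[0,1],\quad\text{and}\quad\TV(X-X',X-X'+T)\leq\frac1{50\ell}.
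\]
Let $Z:=X-X'+T_1+\dots+T_\ell$, where the $T_i$ are copies of $T$ and all the summands are independent. Adding an independent variable does not increase total variation distance, so $\TV(X-X',Z)\leq0.02$ by the triangle inequality. Put $\Delta:=\{\gamma:\phi(\gamma)\geq\frac12\}$. By (\ref{eqn.X}) and the non-negativity of $f$,
\[
0.96\cdot1.8s^2\leq\E f(Z)=\sum_\gamma\sigma(\gamma)|\E\gamma(X)|^2\phi(\gamma)^\ell\leq\sigma(\Delta)+2^{-\ell}.
\]
As $2^{-\ell}\leq s^2/100$, we conclude that $\sigma(\Delta)\geq1.7s^2$.

\emph{The new Bohr set.} Since $m>8(KL+\log2)$, Lemma \ref{lem.chang} applies to $W$ and $Y$. Let $\Lambda$ be the set it provides, and put $C^*:=B(\Gamma\cup\Lambda,\kappa\tau\rho)$. This has the required rank and width, and $C^*\subset F_\kappa\subset C$.

Take $x\in C^*$ and $\gamma\in\Delta$. Write $\gamma=\chi\prod_{\lambda\in\Lambda}\lambda^{\epsilon_\lambda}$ with $\epsilon_\lambda\in\{-1,0,1\}$ and $|\E\chi(W)|\geq2^{-m}$. The last inequality says that $|\E_{y\in F}\chi(y)|\geq\frac12$. Both $F$ and $x+F$ lie in $F_{1+\kappa}$, so regularity gives
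\[
\tfrac12|1-\chi(x)|\leq|\E_{y\in F}\chi(y)-\E_{y\in F}\chi(x+y)|\leq\frac{|F\triangle(x+F)|}{|F|}\leq\frac18.
\]
Hence $|1-\gamma(x)|\leq\frac14+m\kappa\tau\rho\leq\frac14+\kappa^2\leq\frac12$, and so $\Re\gamma(x)\geq\frac78$.

Finally, define $w$ by $\wh w:=\sigma(\Delta)^{-1/2}1_\Delta\wh u$. This is a unit vector, and it is real because $\Delta$ is closed under conjugation. For every $x\in C^*$,
\[
\langle u_x,w\rangle=\sigma(\Delta)^{-1/2}\sum_{\gamma\in\Delta}\sigma(\gamma)\Re\gamma(x)\geq\tfrac78\,\sigma(\Delta)^{1/2}\geq\tfrac78\sqrt{1.7}\,s\geq1.1s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.three}]
By Bertrand's postulate we may take $2hN<p\leq4hN$. Discard any empty colour classes and view the others as subsets of $G$. For $x,y,z\in[N]$ we have $|ax-ay-bz|<p$, so there are no monochromatic solutions modulo $p$ either. That is, for every class $A$,
\begin{equation}\label{eqn.free}
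a^{-1}bz\notin A-A\text{ for all }z\in A.
\end{equation}
Put $\delta:=1/4r$, take $m$ from Lemma \ref{lem.it}, and define
\[
\Phi(B):=\prod_A\max\{S(A,B),\delta\}\in[\delta^r,1],
\]
where the product is over the colour classes.

We construct a nested sequence of Bohr sets of width at most $1$. The first has the single character $x\mapsto\exp(2\pi ix/p)$ and width $1/h$. It lies in $\{-N,\dots,N\}$, because $|1-\exp(2\pi i\theta)|\geq4|\theta|$ for $|\theta|\leq\frac12$.

Given the current set $B$, use Lemma \ref{lem.bohr} to choose a regular $C:=B_\tau$ with $\tau\in[1/4h,1/2h]$. If $C=\{0\}$, stop. Otherwise, note that $a\cdot C$, $b\cdot C$ and $a\cdot C-a\cdot C$ all lie in $B$. Let $c$ and $c'$ be independent uniform elements of $C$. Then $ac-ac'$ is symmetrically distributed on $\{-N,\dots,N\}$ and is non-zero with probability at least $\frac12$. It therefore lies in $[N]$ with probability at least $\frac14$, and some class $A$ has $\P(ac-ac'\in A)\geq\delta$. There are two cases.
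\begin{enumerate}
\item \emph{$S(A,B)<\delta$.} For some value of $c'$ we have $|A\cap(a\cdot C-ac')|\geq\delta|C|$. Put $B^*:=(a\cdot C)_\kappa$. By (\ref{eqn.start}), $S(A,B^*)\geq\sqrt{\delta/2}\geq1.1\delta$.
\item \emph{$S(A,B)\geq\delta$.} By (\ref{eqn.free}), $bc-bc'\notin A-A$ whenever $ac-ac'\in A$. Also $S(A,b\cdot C)\geq S(A,B)$ by (\ref{eqn.mon}). Lemma \ref{lem.it}, applied to $b\cdot C$, gives a Bohr set $B^*\subset b\cdot C$ with $S(A,B^*)\geq1.1\,S(A,B)$.
\end{enumerate}
In both cases $B^*\subset B$, so by (\ref{eqn.mon}) no factor of $\Phi$ decreases, and $\Phi(B^*)\geq1.1\,\Phi(B)$. The rank has grown by at most $m$, and the width has been multiplied by at least $\eta:=\kappa^2/8hm$. We replace $B$ by $B^*$ and repeat.

Since $\delta^r\leq\Phi\leq1$, the process stops after $n=O(r\log2r)$ steps. At that point $C=\{0\}$ has rank at most $1+nm$ and width at least $\eta^{n+2}$. The size bound in Lemma \ref{lem.bohr} gives
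\[
\log p\leq(1+nm)\log(8\eta^{-n-2})\leq M(\log hm+\log\log p)
\]
for some $M\geq1$ with $M=O(r^2\log^82r)$. As $\log\log p\leq\log2M+(\log p)/2M$, this yields $\log p\leq2M\log(2hmM)=O(r^2(\log2r)^8\log2rh)$. Since $N<p$, the theorem follows.
\end{proof}

\appendix

\section{Bohr sets}

The two facts below are standard; the second is a crude form of Bourgain's regularity argument \cite{Bou99}.

\begin{lemma}\label{lem.bohr}
Suppose that $B=B(\Gamma,\rho)$ with $\rho\leq1$. Then $|B|\geq(\rho/8)^{|\Gamma|}p$, and $B_\tau$ is regular for some $\tau\in[\frac12,1]$.
\end{lemma}

\begin{proof}
Cut the unit circle into at most $8/\rho$ arcs of length at most $\rho$. By the pigeonhole principle there is a set of at least $(\rho/8)^{|\Gamma|}p$ elements on which each $\gamma\in\Gamma$ stays in one arc. All differences of these elements lie in $B$, which gives the first claim.

If $B_\tau$ were irregular for each $\tau=(1+\kappa)^j/2$ with $0\leq j<J$, we would have $|B|>(17/16)^J|B_{1/2}|\geq p$, which is impossible.
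\end{proof}

\section{Spectral positivity and sifting}

Here the vectors $u_x$ need not be translates of one another.

\begin{lemma}\label{lem.sift}
Suppose that $\delta,s\in(0,1]$, that $(u_x)_{x\in C}$ is a finite non-empty family of non-negative unit vectors in $\R^G$, and that $v$ is a unit vector with $\langle u_x,v\rangle\geq s$ for all $x\in C$. Suppose also that $\langle u_x,u_y\rangle=0$ for at least $\delta|C|^2$ pairs $(x,y)$, and that $\ell$ is even with $0.9^\ell\leq\delta/100$. Then there is a $C$-valued random variable $X$ with
\[
\Ent(X)\geq\log(\delta s^{2\ell}|C|/2)\quad\text{and}\quad\P(\langle u_X,u_{X'}\rangle<1.8s^2)\leq0.02.
\]
\end{lemma}

\begin{proof}
All averages are over $C$. Put $U:=\E_xu_x^{\otimes\ell}$ and $Q:=\|U\|^2$. The reflection $Rw:=2\langle w,v\rangle v-w$ is an isometry, and hence so is $R^{\otimes\ell}$. If $\langle u_x,u_y\rangle=0$ then $\langle u_x,Ru_y\rangle=2\langle u_x,v\rangle\langle u_y,v\rangle\geq2s^2$. Since $\ell$ is even, Cauchy--Schwarz gives
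\[
Q\geq\langle U,R^{\otimes\ell}U\rangle=\E_{x,y}\langle u_x,Ru_y\rangle^\ell\geq\delta(2s^2)^\ell\geq100(1.8s^2)^\ell.
\]

For $t\in G^\ell$ put $g_t(x):=u_x(t_1)\cdots u_x(t_\ell)\geq0$, so that $U(t)=\E_xg_t(x)$ and $\sum_tg_t(x)g_t(y)=\langle u_x,u_y\rangle^\ell$. Let $e(x,y)$ be $1$ if $\langle u_x,u_y\rangle<1.8s^2$ and $0$ otherwise. Then
\[
\sum_t\Big(100\,\E_{x,y}e(x,y)g_t(x)g_t(y)+Q\,\E_xg_t(x)^2\Big)\leq100(1.8s^2)^\ell+Q\leq2\sum_tU(t)^2.
\]
So for some $t$ with $U(t)>0$, the summand on the left is at most $2U(t)^2$. Let $X$ take the value $x$ with probability $g_t(x)/(U(t)|C|)$. Then $\E e(X,X')\leq0.02$ and $\P(X=X')\leq2/(Q|C|)$. By Jensen's inequality $\Ent(X)\geq-\log\P(X=X')\geq\log(Q|C|/2)$, and $Q\geq\delta s^{2\ell}$.
\end{proof}

\section{Almost periodicity by pinning}

After enough noisy observations of a hidden shift $W$, the next two are nearly independent. Their difference does not involve $W$, and this forces almost periodicity.

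\begin{lemma}\label{lem.pin}
Suppose that $K\in\N$, and that $X$ and $W$ are independent $G$-valued random variables with $\Ent(X+W)-\Ent(X)\leq L$. Then there is a random variable $Y$, jointly distributed with $W$, such that $\MI(W;Y)\leq KL$, and there is a $G$-valued random variable $T$ such that
\[
\E\gamma(T)=\E\big|\E(\gamma(W)\mid Y)\big|^2\text{ for all }\gamma\in\wh G,\quad\text{and}\quad\TV(X-X',X-X'+T)\leq\sqrt{L/2K},
\]
where $X$, $X'$ and $T$ are taken to be independent.
\end{lemma}

\begin{proof}
Let $X_1,X_2,\dots$ be copies of $X$, independent of each other and of $W$. Put $Y_i:=X_i+W$ and $H_j:=\Ent(Y_{j+1}\mid Y_1,\dots,Y_j)$. Then $H_0=\Ent(X+W)$, and conditioning further on $W$ shows that $H_K\geq\Ent(X)$. Hence $H_j-H_{j+1}\leq L/K$ for some $0\leq j<K$. Put $Y:=(Y_1,\dots,Y_j)$. By subadditivity,
\[
\MI(W;Y)=\Ent(Y)-\Ent(Y\mid W)\leq j\Ent(X+W)-j\Ent(X)\leq KL.
\]
Since the $Y_i$ are exchangeable,
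\[
\MI(Y_{j+1};Y_{j+2}\mid Y)=\Ent(Y_{j+2}\mid Y)-\Ent(Y_{j+2}\mid Y,Y_{j+1})=H_j-H_{j+1}\leq L/K.
\]

Let $W^*$ be a conditionally independent copy of $W$ given $Y$, with $(Y,W,W^*)$ independent of $(X_{j+1},X_{j+2})$. The conditional mutual information above is the relative entropy of the law of $(Y,X_{j+1}+W,X_{j+2}+W)$ with respect to that of $(Y,X_{j+1}+W,X_{j+2}+W^*)$. By Pinsker's inequality these laws are within $\sqrt{L/2K}$ in total variation. Subtracting the third coordinate from the second gives the required estimate with $T:=W-W^*$. The formula for $\E\gamma(T)$ follows by conditioning on $Y$.
\end{proof}

\section{A version of Chang's theorem}

The threshold $2^{-m}$ below is suited to a sum $W$ of $m$ independent variables; a similar convolution power is used in \cite[Appendix D]{San26}.

\begin{lemma}\label{lem.chang}
Suppose that $W$ and $Y$ are random variables, with $W$ taking values in $G$, and that $m>8(\MI(W;Y)+\log2)$ is an integer. Put
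\[
\Delta:=\Big\{\gamma\in\wh G:\E\big|\E(\gamma(W)\mid Y)\big|^2\geq\tfrac12\Big\}.
\]
Then there is a set $\Lambda$ of fewer than $m$ characters such that every $\gamma\in\Delta$ has the form $\chi\prod_{\lambda\in\Lambda}\lambda^{\epsilon_\lambda}$, where $\epsilon\in\{-1,0,1\}^\Lambda$ and $\chi$ is a character with $|\E\chi(W)|\geq2^{-m}$.
\end{lemma}

\begin{proof}
Call $\Lambda\subset\Delta$ \emph{dissociated} if $|\E\prod_{\lambda\in\Lambda}\lambda(W)^{\epsilon_\lambda}|<2^{-m}$ for all non-zero $\epsilon\in\{-1,0,1\}^\Lambda$. Suppose that some dissociated $\Lambda$ has size $m$. Let $\mu$ be the law of $W$ and let $\nu$ be its law given $Y=y$. Put
\[
c_\lambda:=\int\lambda\,d\nu\quad\text{and}\quad P:=\prod_{\lambda\in\Lambda}\big(1+\tfrac12\Re(\overline{c_\lambda}\lambda)\big)=\prod_{\lambda\in\Lambda}\big(1+\tfrac14\overline{c_\lambda}\lambda+\tfrac14c_\lambda\overline\lambda\big).
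\]
Expanding the product and using dissociativity gives $\int P\,d\mu\leq1+(3/2)^m2^{-m}\leq2$. Since $\log(1+t)\geq t-t^2$ for $|t|\leq\frac12$, Jensen's inequality gives
\[
\frac14\sum_{\lambda\in\Lambda}|c_\lambda|^2\leq\int\log P\,d\nu\leq\KL(\nu\|\mu)+\log\int P\,d\mu\leq\KL(\nu\|\mu)+\log2.
\]
Averaging over $y$ yields $m/8\leq\MI(W;Y)+\log2$, contrary to hypothesis.

Subsets of dissociated sets are dissociated, so a maximal dissociated $\Lambda\subset\Delta$ has fewer than $m$ elements. For $\gamma\in\Lambda$ take $\chi=1$. For $\gamma\in\Delta\setminus\Lambda$, maximality gives a character $\chi=\gamma^{\pm1}\prod_{\lambda\in\Lambda}\lambda^{\epsilon_\lambda}$ with $|\E\chi(W)|\geq2^{-m}$. Conjugating if necessary, we may take the exponent of $\gamma$ to be $1$, and rearranging finishes the proof.
\end{proof}

\end{document}
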